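\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Diam}{\operatorname{Diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of H\"older stability for the potential of a wave equation in an infinite wave guide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kian proved that a H\"older continuous potential $q$ in the equation $\partial_t^2u-\Delta u+q(x)u=0$, posed in a wave guide $\omega\times\R$, depends H\"older continuously on the Dirichlet to Neumann map once the observation time exceeds the diameter of $\omega$. We derive this theorem from Green's formula, the energy inequality and the Fourier transform of a Gaussian. No adjoint solution, X-ray transform or interpolation inequality is needed. The argument gives a larger exponent, and it shows that measurements on a bounded portion of the guide control the potential in the whole of that portion.
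\end{abstract}

\section*{Introduction}

Let $\omega\subset\R^2$ be a bounded connected open set with $\mathcal C^\infty$ boundary, and let $\Omega=\omega\times\R$. Points of $\R^3$ are written $x=(x',x_3)$ with $x'\in\R^2$. Given $T>0$ and $q\in L^\infty(\Omega)$, we study the problem
\begin{equation}\label{ibvp}
\begin{cases}
\partial_t^2u-\Delta u+q(x)u=0&\text{in } Q=(0,T)\times\Omega,\\
u(0,\cdot)=\partial_tu(0,\cdot)=0&\text{in }\Omega,\\
u=f&\text{on }\Sigma=(0,T)\times\partial\Omega.
\end{cases}
\end{equation}
As in \cite{Ki1}, the space $L$ of Dirichlet data consists of the functions $f$ that vanish at $t=0$ and for which
\[
\norm{f}_L^2=\norm{f}^2_{H^{\frac32,\frac32}(\Sigma)}+\int_\Sigma\frac{\abs{\partial_tf}^2+\abs{\partial_\tau f}^2+\abs{\partial_{x_3}f}^2}{t}\dd\sigma\dd t
\]
is finite. Here $\tau$ is arc length on $\partial\omega$, and $H^{\frac32,\frac32}(\Sigma)$ is the Sobolev space of order $\frac32$ in each of the variables $t$, $\tau$, $x_3$. The Dirichlet to Neumann (DN) map is
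\[
\Lambda_q:L\to L^2(\Sigma),\qquad f\mapsto\partial_\nu u,
\]
where $\nu$ is the outward unit normal and $u\in\mathcal C([0,T];H^1(\Omega))\cap\mathcal C^1([0,T];L^2(\Omega))$ solves \eqref{ibvp}. It is shown in \cite{Ki1} that $\Lambda_q$ is bounded, so the operator norms below are finite. Our proofs evaluate $\Lambda_q$ only on $\mathcal C_0^\infty(\Sigma)$, and for such data the direct problem is solved in the appendix.

For $M>0$ and $0<\alpha<1$, let $B_M$ be the set of real or complex functions $q$ on $\overline\Omega$ with
\[
\norm{q}_{\mathcal C_b^\alpha(\overline\Omega)}=\sup_{x}\abs{q(x)}+\sup_{x\neq y}\frac{\abs{q(x)-q(y)}}{\abs{x-y}^\alpha}\leq M.
\]
Our purpose is to give an elementary proof of the following estimate.

\begin{theorem}\label{t1}
Let $M>0$, $0<\alpha<1$ and $T>\Diam(\omega)$. There is a constant $C$, depending only on $M$, $T$ and $\omega$, such that
\begin{equation}\label{main}
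\norm{q_1-q_2}_{L^\infty(\Omega)}\leq C\norm{\Lambda_{q_1}-\Lambda_{q_2}}^{\kappa}
\end{equation}
for all $q_1,q_2\in B_M$ and all $0<\kappa\leq\frac{\alpha}{3\alpha+18}$. The norm on the right is that of $B(L,L^2(\Sigma))$.
\end{theorem}

The main theorem of Kian \cite{Ki1} is the case
\[
\kappa=\frac{\min(2\alpha,1)\,\alpha}{3(2\alpha+2)(\min(4\alpha,2)+21)}.
\]
This value is allowed, since it is less than $\frac{\alpha}{138}$ while $\frac{\alpha}{3\alpha+18}>\frac{\alpha}{21}$.

To estimate $q_1-q_2$ at a point, we use only a thin band of the boundary next to the cross section through that point. We therefore obtain a local result as well. For $R>0$ put $\Sigma_R=(0,T)\times\partial\omega\times(-R,R)$, let $L_R$ be the space of those $f\in L$ that vanish outside $\Sigma_R$, and define
\[
\Lambda_q^R:L_R\to L^2(\Sigma_R),\qquad f\mapsto(\Lambda_qf)_{\vert\Sigma_R}.
\]

\begin{theorem}\label{t2}
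Let $M,R>0$, $0<\alpha<1$ and $T>\Diam(\omega)$. There is a constant $C$, depending only on $M$, $T$, $\omega$ and $R$, such that
\begin{equation}\label{local}
\norm{q_1-q_2}_{L^\infty(\omega\times(-R,R))}\leq C\norm{\Lambda^R_{q_1}-\Lambda^R_{q_2}}^{\kappa}
\end{equation}
for all $q_1,q_2\in B_M$ and all $0<\kappa\leq\frac{\alpha}{3\alpha+18}$. The norm on the right is that of $B(L_R,L^2(\Sigma_R))$.
\end{theorem}

This contains the second theorem of \cite{Ki1}. That theorem assumes that $\abs{q_1-q_2}$ has the same supremum over $\omega\times(-r,r)$ as over $\Omega$, for some $r<R$, and the left side of \eqref{local} is then $\norm{q_1-q_2}_{L^\infty(\Omega)}$.

In bounded domains, uniqueness for this inverse problem is due to Rakesh and Symes \cite{RS}, who reduced it to the X-ray transform by means of geometric optics solutions. Rakesh \cite{R} gave a reconstruction procedure and Sun \cite{S} obtained H\"older stability. Stability from partial data was studied in \cite{IS,BCY}, and stability for anisotropic equations in \cite{StU,BD}.

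In a wave guide, the closest work is \cite{Ki1}. There a forward and a backward geometric optics solution are paired to bound the X-ray transform of a mollification of $q_1-q_2$. The conclusion then follows from a Sobolev estimate for the X-ray transform, two estimates on the mollification, and interpolation in Sobolev and H\"older spaces. Kumar, Sarkar and Vashisth \cite{KSV} proved logarithmic stability for time-dependent matrix potentials from an input-output map, and Kumar and Zimmermann \cite{KZ} proved H\"older stability in the presence of first order terms. Both papers also combine geometric optics solutions with a ray transform.

Our argument has two steps. In the first, we take the trace of an explicit short pulse $v$ as Dirichlet data and use $\partial_t^2v$ itself as the multiplier. Green's formula and the energy inequality then bound $\int_\Omega(q_1-q_2)a^2\dd x$, where $a$ is the amplitude of the pulse. In the second, we write a positive bump concentrated near a given point as an average of such squares $a^2$. This gives the pointwise estimate directly, and because the bump is positive, points near $\partial\Omega$ need no separate treatment.

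Several of the ideas involved are borrowed. Sending waves across the guide and localizing them by a function of $x_3$ is the idea of \cite{Ki1}. In \cite{Ki1}, which follows \cite{RS} on this point, a power of the frequency is gained by integrating the equation in time; our choice of multiplier is a form of the same device. Progressing waves with an arbitrary profile are classical \cite{CH}, and impulsive plane waves are a standard probe in inverse scattering, see for instance \cite{RSa}. Reaching the Fourier transform of a potential directly, through a frequency orthogonal to the direction of propagation, is familiar from \cite{SyU} for elliptic equations and from \cite{Ki2} for wave equations. Summing a Fourier integral against a Gaussian is the Gauss--Weierstrass method.

Section 1 describes the pulses. Theorem \ref{t1} is proved in Section 2 and Theorem \ref{t2} in Section 3. The appendix recalls, with proof, the standard facts on the direct problem that we use. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $M$, $T$ and $\omega$.

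\section{Plane pulses}

Let $T>\Diam(\omega)$. Fix a real function $\psi\in\mathcal C_0^\infty(\R)$ supported in $(0,T-\Diam(\omega))$, with $\norm{\psi'}_{L^2(\R)}=1$. For $\rho\geq1$, the function $\psi_\rho(s)=\rho^{-1/2}\psi(\rho s)$ is supported in the same interval, and
\begin{equation}\label{scale}
\Vert\psi_\rho^{(k)}\Vert_{L^2(\R)}=\rho^{k-1}\Vert\psi^{(k)}\Vert_{L^2(\R)},\qquad k=0,1,2.
\end{equation}
We call $a\in\mathcal C^\infty(\R^3)$ an \emph{amplitude of width $\delta$} if it vanishes for $x_3$ outside an interval of length $\delta$, and if $\theta\cdot\nabla_{x'}a=0$ for some unit vector $\theta\in\R^2$. The associated \emph{pulse} is
\begin{equation}\label{pulse}
v(t,x)=\psi_\rho(t-\ell(x'))\,a(x),\qquad\text{where }\ \ell(x')=x'\cdot\theta-\min_{y'\in\overline\omega}y'\cdot\theta.
\end{equation}

\begin{lemma}\label{l1}
Let $a$ be an amplitude of width $\delta$ and put $N=\delta^{1/2}\norm{a}_{\mathcal C^2(\overline\Omega)}$. Let $\rho\geq1$ and $\norm{q}_{L^\infty(\Omega)}\leq M$. Then $v\in\mathcal C_0^\infty((0,T)\times\overline\Omega)$ and
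\begin{equation}\label{mass}
\int_0^Tv\,\partial_t^2v\dd t=-a^2\quad\text{in }\Omega.
\end{equation}
Moreover, $f=v_{\vert\Sigma}$ and $F=(\partial_t^2-\Delta+q)v$ satisfy
\begin{gather}
\rho\norm{F}_{L^2(Q)}+\norm{\partial_tF}_{L^2(Q)}\leq CN,\label{source}\\
\norm{f}_L+\Vert\partial_t^2f\Vert_{L^2(\Sigma)}\leq C\rho N.\label{data}
\end{gather}
\end{lemma}

\begin{proof}
The statement on the support holds because $0\leq\ell\leq\Diam(\omega)$ on $\overline\omega$. Identity \eqref{mass} then follows from $\int_\R\psi_\rho\psi_\rho''=-\int_\R(\psi_\rho')^2=-1$. Since $\abs\theta=1$ and $\theta\cdot\nabla_{x'}a=0$, we have
\[
F=\psi_\rho(t-\ell(x'))\,(-\Delta a+qa).
\]
The second factor has norm at most $CN$ in $L^2(\Omega)$, so \eqref{scale} gives \eqref{source}. Likewise, \eqref{scale} and the product rule give $\norm{f}_{H^2(\Sigma)}\leq C\rho N$. Finally $\norm{f}_L\leq C\norm{f}_{H^2(\Sigma)}$, because $H^2(\Sigma)$ embeds in $H^{\frac32,\frac32}(\Sigma)$ and each first derivative $g$ of $f$ vanishes at $t=0$, so that $t^{-1}\abs{g(t,x)}^2\leq\int_0^T\abs{\partial_sg(s,x)}^2\dd s$. This proves \eqref{data}.
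\end{proof}

\section{Stability estimate}

Throughout this section $q_1,q_2\in B_M$, $q=q_1-q_2$ and $\gamma=\norm{\Lambda_{q_1}-\Lambda_{q_2}}$.

\begin{lemma}\label{l2}
For every amplitude $a$ of width $\delta$ and every $\rho\geq1$,
\begin{equation}\label{key}
\abs{\int_\Omega q\,a^2\dd x}\leq C\delta\norm{a}^2_{\mathcal C^2(\overline\Omega)}\left(\rho^{-1}+\gamma\rho^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$, $f$ and $N$ be as in Lemma \ref{l1}. For $j=1,2$ put $P_j=\partial_t^2-\Delta+q_j$ and $F_j=P_jv$, so that $F_j\in\mathcal C_0^\infty((0,T);L^2(\Omega))$. Let $w_j\in H^2(Q)$ solve $P_jw_j=F_j$ with zero initial and Dirichlet data (Theorem \ref{t3}). Then $v-w_j$ solves \eqref{ibvp} with potential $q_j$, and hence
\[
(\Lambda_{q_1}-\Lambda_{q_2})f=\partial_\nu w_2-\partial_\nu w_1.
\]
Multiply $P_jw_j=F_j$ by $\partial_t^2v$ and apply Green's formula. The multiplier has compact support in $(0,T)\times\overline\Omega$, it satisfies $P_j\partial_t^2v=\partial_t^2F_j$, and $w_j=0$ on $\Sigma$. Thus
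\[
\int_QF_j\,\partial_t^2v+\int_\Sigma\partial_\nu w_j\,\partial_t^2f=\int_Qw_j\,\partial_t^2F_j=-\int_Q\partial_tw_j\,\partial_tF_j.
\]
We subtract these two identities. Since $F_1-F_2=qv$, \eqref{mass} gives
\begin{equation}\label{identity}
\int_\Omega q\,a^2=\int_Q\left(\partial_tw_1\,\partial_tF_1-\partial_tw_2\,\partial_tF_2\right)-\int_\Sigma\left[(\Lambda_{q_1}-\Lambda_{q_2})f\right]\partial_t^2f.
\end{equation}
By the energy inequality \eqref{energy}, $\norm{\partial_tw_j}_{L^2(Q)}\leq C\norm{F_j}_{L^2(Q)}$. So \eqref{source} bounds the integral over $Q$ by $CN^2\rho^{-1}$, and \eqref{data} bounds the integral over $\Sigma$ by $CN^2\gamma\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix a real function $h\in\mathcal C_0^\infty(\R)$ supported in $(0,1)$, with $\norm{h}_{L^2(\R)}=1$. Let $y\in\Omega$ and $0<\delta\leq1$, and write $z=(x-y)/\delta$. For $\xi\in\R^2$, the function
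\[
a_\xi(x)=e^{i\xi\cdot z'}h(z_3)
\]
is an amplitude of width $\delta$, with $\theta$ any unit vector orthogonal to $\xi$, and $\norm{a_\xi}_{\mathcal C^2(\overline\Omega)}\leq C(1+\abs\xi)^2\delta^{-2}$. By the formula for the Fourier transform of a Gaussian,
\[
K(x):=e^{-\abs{z'}^2}h(z_3)^2=\frac1\pi\int_{\R^2}e^{-\abs\xi^2}a_\xi(x)^2\dd\xi.
\]
Since $e^{-\abs\xi^2}(1+\abs\xi)^4$ is integrable, Fubini's theorem and Lemma \ref{l2} give
\begin{equation}\label{K1}
\abs{\int_\Omega qK\dd x}\leq C\delta^{-3}\left(\rho^{-1}+\gamma\rho^2\right).
\end{equation}
Next, $\abs{q(x)-q(y)}\leq2M\delta^\alpha\abs z^\alpha\leq2M\delta^\alpha(1+\abs z)$ for $x\in\Omega$, and $\mathrm{d}x=\delta^3\dd z$, so
\begin{equation}\label{K2}
\abs{\int_\Omega qK\dd x-q(y)\int_\Omega K\dd x}\leq C\delta^{3+\alpha}.
\end{equation}
Finally, being bounded and smooth, $\omega$ satisfies a uniform interior cone condition. The set $\{x'\in\omega:\abs{x'-y'}<\delta\}$ therefore has area at least $c\delta^2$. On this set $e^{-\abs{z'}^2}\geq e^{-1}$, so
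\begin{equation}\label{K3}
\int_\Omega K\dd x=\delta\int_\omega e^{-\abs{z'}^2}\dd x'\geq c\delta^3.
\end{equation}
Together, \eqref{K1}, \eqref{K2} and \eqref{K3} yield
\begin{equation}\label{point}
\abs{q(y)}\leq C\left(\delta^\alpha+\delta^{-6}\left(\rho^{-1}+\gamma\rho^2\right)\right),\qquad y\in\Omega,\quad0<\delta\leq1,\quad\rho\geq1.
\end{equation}
If $0<\gamma\leq1$, we choose
\begin{equation}\label{choice}
\rho=\gamma^{-\frac13},\qquad\delta=\gamma^{\frac1{3\alpha+18}},
\end{equation}
and find $\abs{q(y)}\leq C\gamma^{\frac{\alpha}{3\alpha+18}}\leq C\gamma^\kappa$. If $\gamma=0$, letting $\rho\to\infty$ and then $\delta\to0$ gives $q(y)=0$. If $\gamma>1$, then $\abs{q(y)}\leq2M\leq2M\gamma^\kappa$. This proves \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $q=q_1-q_2$, $\delta_0=\min(1,R)$, and now let $\gamma=\norm{\Lambda^R_{q_1}-\Lambda^R_{q_2}}$. If an amplitude $a$ vanishes for $\abs{x_3}\geq R$, then $f\in L_R$ and the last integral in \eqref{identity} is an integral over $\Sigma_R$. For such amplitudes, \eqref{key} therefore holds with the new $\gamma$.

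Let $y\in\omega\times(-R,R)$ and $0<\delta\leq\delta_0$. If $y_3\leq0$, the amplitudes $a_\xi$ vanish for $x_3$ outside $(y_3,y_3+\delta)\subset(-R,R)$. If $y_3>0$, we replace $h(s)$ by $h(-s)$, and they vanish for $x_3$ outside $(y_3-\delta,y_3)\subset(-R,R)$. So \eqref{point} holds for these $y$ and $\delta$, with the same proof.

For $0<\gamma\leq\delta_0^{3\alpha+18}$ the choice \eqref{choice} is admissible and gives $\abs{q(y)}\leq C\gamma^\kappa$. For $\gamma=0$ we get $q(y)=0$ as before. For $\gamma>\delta_0^{3\alpha+18}$ we have $\gamma^\kappa\geq\delta_0^\alpha\geq\delta_0$, so $\abs{q(y)}\leq2M\delta_0^{-1}\gamma^\kappa$. This proves \eqref{local}. \qed

\section{Appendix}

The only result on the direct problem used above is the following standard one. We include its proof because $\Omega$ is unbounded and $q$ may be complex. Put $\mathcal E=\mathcal C([0,T];H_0^1(\Omega))\cap\mathcal C^1([0,T];L^2(\Omega))$.

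\begin{theorem}\label{t3}
Let $\norm{q}_{L^\infty(\Omega)}\leq M$ and $F\in\mathcal C([0,T];L^2(\Omega))$. There is exactly one $w\in\mathcal E$ such that
\begin{equation}\label{inhom}
\partial_t^2w-\Delta w+qw=F\ \text{ in }Q,\qquad w(0,\cdot)=\partial_tw(0,\cdot)=0,
\end{equation}
and it satisfies
\begin{equation}\label{energy}
\norm{\partial_tw}_{L^2(Q)}\leq C\norm{F}_{L^2(Q)}.
\end{equation}
If $F\in\mathcal C_0^\infty((0,T);L^2(\Omega))$, then $w\in H^2(Q)$.
\end{theorem}

\begin{proof}
Let $A=-\Delta$ with domain $D(A)=\{g\in H_0^1(\Omega):\Delta g\in L^2(\Omega)\}$. This operator is positive and self-adjoint, and $D(A^{1/2})=H_0^1(\Omega)$. By Duhamel's formula, $w\in\mathcal E$ solves \eqref{inhom} if and only if $w\in\mathcal C([0,T];L^2(\Omega))$ and
\[
w(t)=\int_0^tA^{-1/2}\sin\big((t-s)A^{1/2}\big)\big(F(s)-qw(s)\big)\dd s.
\]
The operator in the integrand has norm at most $T$ on $L^2(\Omega)$. Hence this Volterra equation has a unique solution, by Picard iteration, and Gronwall's lemma gives $\norm{w(t)}_{L^2(\Omega)}\leq T^{3/2}e^{MT^2}\norm{F}_{L^2(Q)}$. Inequality \eqref{energy} follows from this bound and the formula
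\[
\partial_tw(t)=\int_0^t\cos\big((t-s)A^{1/2}\big)\big(F(s)-qw(s)\big)\dd s.
\]

Now let $F\in\mathcal C_0^\infty((0,T);L^2(\Omega))$, and let $\tilde w\in\mathcal E$ be the solution with source $\partial_tF$. Then $\int_0^t\tilde w(s)\dd s$ solves \eqref{inhom}, so $\partial_tw=\tilde w\in\mathcal E$. Consequently $\partial_t^2w$, $\nabla\partial_tw$ and $\Delta w=\partial_t^2w+qw-F$ are continuous in $t$ with values in $L^2(\Omega)$.

It remains to check that $\norm{g}_{H^2(\Omega)}\leq C\norm{Ag}_{L^2(\Omega)}$ for $g\in D(A)$. Let $\hat g(\cdot,k)$ be the Fourier transform of $g$ in $x_3$. For almost every $k\in\R$ we have $\hat g\in H_0^1(\omega)$ and $(-\Delta_{x'}+k^2)\hat g=\widehat{Ag}\in L^2(\omega)$, whence
\[
\Vert\widehat{Ag}\Vert^2_{L^2(\omega)}=\norm{\Delta_{x'}\hat g}^2_{L^2(\omega)}+2k^2\norm{\nabla_{x'}\hat g}^2_{L^2(\omega)}+k^4\norm{\hat g}^2_{L^2(\omega)}.
\]
Elliptic regularity in the bounded smooth domain $\omega$ gives $\hat g\in H^2(\omega)$ and $\norm{\hat g}_{H^2(\omega)}\leq C\norm{\Delta_{x'}\hat g}_{L^2(\omega)}$, see \cite[Section 6.3.2]{E}. Integrating in $k$ completes the proof.
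\end{proof}

In particular, let $f$ be the trace of a function $v\in\mathcal C_0^\infty((0,T)\times\overline\Omega)$, and take $F=(\partial_t^2-\Delta+q)v$. Then $u=v-w\in H^2(Q)$ solves \eqref{ibvp}. It is the only solution in $\mathcal C([0,T];H^1(\Omega))\cap\mathcal C^1([0,T];L^2(\Omega))$, since the difference of two such solutions lies in $\mathcal E$. Thus $\Lambda_qf=\partial_\nu v-\partial_\nu w\in L^2(\Sigma)$, which is the formula used in Lemma \ref{l2}.

\begin{thebibliography}{99}

\bibitem{BCY} M. Bellassoued, M. Choulli and M. Yamamoto, Stability estimate for an inverse wave equation and a multidimensional Borg--Levinson theorem, \emph{J. Differential Equations} 247 (2009), 465--494.

\bibitem{BD} M. Bellassoued and D. Dos Santos Ferreira, Stability estimates for the anisotropic wave equation from the Dirichlet-to-Neumann map, \emph{Inverse Probl. Imaging} 5 (2011), 745--773.

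\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II, Interscience, New York, 1962.

\bibitem{E} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, Providence, 2010.

\bibitem{IS} V. Isakov and Z. Sun, Stability estimates for hyperbolic inverse problems with local boundary data, \emph{Inverse Problems} 8 (1992), 193--206.

\bibitem{Ki1} Y. Kian, Stability of the determination of a coefficient for wave equations in an infinite waveguide, \emph{Inverse Probl. Imaging} 8 (2014), 713--732; arXiv:1305.4888.

\bibitem{Ki2} Y. Kian, Unique determination of a time-dependent potential for wave equations from partial data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 973--990; arXiv:1505.06498.

\bibitem{KZ} M. Kumar and P. Zimmermann, H\"older stability estimates for the determination of time-independent potentials in a relativistic wave equation in an infinite waveguide, arXiv:2501.17308.

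\bibitem{KSV} N. Kumar, T. Sarkar and M. Vashisth, Stable determination of a time-dependent matrix potential for a wave equation in an infinite waveguide, arXiv:2409.01913.

\bibitem{R} Rakesh, Reconstruction for an inverse problem for the wave equation with constant velocity, \emph{Inverse Problems} 6 (1990), 91--98.

\bibitem{RSa} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, \emph{Inverse Problems} 36 (2020), 035005.

\bibitem{RS} Rakesh and W. W. Symes, Uniqueness for an inverse problem for the wave equation, \emph{Comm. Partial Differential Equations} 13 (1988), 87--96.

\bibitem{StU} P. Stefanov and G. Uhlmann, Stability estimates for the hyperbolic Dirichlet to Neumann map in anisotropic media, \emph{J. Funct. Anal.} 154 (1998), 330--358.

\bibitem{S} Z. Sun, On continuous dependence for an inverse initial boundary value problem for the wave equation, \emph{J. Math. Anal. Appl.} 150 (1990), 188--204.

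\bibitem{SyU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

\end{thebibliography}

\end{document}
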